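\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\dv}{div}
\begin{document}

\title[A direct proof of the compatibility criterion]{A direct proof of the criterion
for compatibility of conformal and projective structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric tensor determines a conformal structure and, through its unparameterised
geodesics, a projective structure. Matveev and Trautman found two tensor equations that
decide whether a given pair of such structures arises in this way. This note proves their
theorem, in its full generality, directly from the equation of geodesics. The theorems of
Weyl and Thomas on projective equivalence, on which the original proof rests, are not
needed. Their place is taken by one divergence, computed with respect to the velocity.
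\end{abstract}

\maketitle

\section{Introduction and remarks on the history of the proof}

Light rays and freely falling particles each reveal a part of the metric of space-time: the
former its conformal structure \(\Cs\), the latter its projective structure \(\Ps\).
Hermann Weyl \cite{Weyl21} proved that the two parts together fix the metric up to a
constant factor. Half a century later, Ehlers, Pirani and Schild \cite{EPS72} took \(\Cs\)
and \(\Ps\) as the primary objects and required every null geodesic of \(\Cs\) to be a
geodesic of \(\Ps\). This requirement, the EPS condition, does not ensure that a metric
exists. An exact criterion was given by Vladimir Matveev and Andrzej Trautman \cite{MT}.

Their proof reaches its main equation in three steps.
\begin{enumerate}
\item[(a)] By a theorem of Levi-Civita \cite{LC} and Weyl \cite{Weyl21}, symmetric
connections with the same unparameterised geodesics differ by a tensor of the form
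\(\delta^i_j\psi_k+\delta^i_k\psi_j\).
\item[(b)] From (a) follows the criterion of Thomas \cite{Thomas25}: a projective structure
is characterised by the traceless part of its connection coefficients.
\item[(c)] One computes how this traceless part changes, for a Levi-Civita connection, when
the metric is rescaled.
\end{enumerate}
The first two steps are quoted in \cite{MT}, and the first is the longest when written out.
The equation of geodesics says only that the difference of the two connections, evaluated on
a velocity \(u\), equals \(\lambda(u)u\); one has to prove that \(\lambda\) is linear. This
is done in \cite[\S 2.1]{Matveev} with the parallelogram identity, and in \cite[\S 2]{SRV}
by contracting a tensor identity with five indices. The later treatments of the criterion
known to me rely on the same fact. Mettler \cite[\S 2.4]{Mettler} goes through all three
steps, and Matveev and Scholz \cite{MS}, in a remark after their theorem, start from a
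difference tensor that has already been brought to a normal form with the help of (a).

In the proof below, \(\lambda\) is left undetermined. It cancels from the tensor that enters
the criterion simply because it is homogeneous of degree one. In this way one
differentiation replaces (a), (b) and (c) in the proof of necessity, and sufficiency is read
off from the equation of geodesics.

The ingredients are old. Writing the traceless part of a connection by means of a divergence
in the velocities is a device from Jesse Douglas's geometry of paths \cite{Douglas}. The
description of the geodesics of a rescaled metric by their acceleration, as in \eqref{e:ray}
below, underlies the work of Edward Kasner \cite{Kasner} and Joseph Lipka \cite{Lipka} on
`natural families' and `velocity systems' of curves. The final contraction and the use of
the Poincar\'e lemma are the same as in \cite{MT}.

\section{Definitions, the theorem and its proof}

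Everything is smooth, the manifold \(M\) has dimension \(n\geqslant2\), metrics have any
signature and connections are symmetric. (For \(n=1\) there is nothing to decide, since all
connections have the same unparameterised geodesics.) Given coefficients \(X^i_{jk}\),
symmetric in \(j\) and \(k\), and a tangent vector \(u\), write
\(X^i(u)=X^i_{jk}u^ju^k\).

The \emph{conformal structure} \([g]\) of a metric \(g\) consists of the metrics
\(e^{2\varphi}g\), where \(\varphi\) is a function on \(M\). The Levi-Civita connection
\(\digamma_g\) of \(g\) is given by
\begin{equation}\label{e:LC}
 \digamma_g^i(u)=g^{ip}\bigl(\partial_kg_{pj}-\tfrac12\partial_pg_{jk}\bigr)u^ju^k .
\end{equation}

A regular curve \(x(t)\) is an \emph{unparameterised geodesic} of a connection
\(\varGamma\) if \(\ddot x+\varGamma(\dot x)\) is everywhere a multiple of \(\dot x\). The
\emph{projective structure} \([\varGamma]\) consists of the connections that have the same
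unparameterised geodesics as \(\varGamma\). Every vector \(u\neq0\) is tangent to a
geodesic, so \(\varGamma'\in[\varGamma]\) means that \(\varGamma'(u)-\varGamma(u)\) is a
multiple of \(u\) for every \(u\neq0\).

\vspace{1ex}
\noindent{\bf Definition.} {\em A conformal structure \(\Cs\) and a projective structure
\(\Ps\) are \emph{compatible} if \(\Ps\) contains the Levi-Civita connection of a metric
from \(\Cs\). They are \emph{locally compatible} if this is so in a neighbourhood of each
point.}
\vspace{1ex}

Fix \(g\in\Cs\) and \(\varGamma\in\Ps\), move indices with \(g\), and let \(D\) be the
tensor \(\digamma_g-\varGamma\). If \(v\) is the gradient of \(\varphi\), that is,
\(v_i=\partial_i\varphi\), then by the product rule the replacement of \(g\) by
\(e^{2\varphi}g\) adds \(2g(v,u)u^i-g(u,u)v^i\) to \eqref{e:LC}. Hence the Levi-Civita
connection of \(e^{2\varphi}g\) lies in \(\Ps\) if, and only if,
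\begin{equation}\label{e:ray}
 D(u)=g(u,u)\,v+\lambda(u)\,u\qquad\text{for all }u\neq0,
\end{equation}
with some numbers \(\lambda(u)\).

The criterion is stated in terms of the tensors
\begin{equation}\label{e:T}
 T^i_{jk}=D^i_{jk}-\frac{\delta^i_jD^p_{pk}+\delta^i_kD^p_{pj}}{n+1},
 \qquad
 T^i=\frac{n+1}{(n+2)(n-1)}\,g^{jk}T^i_{jk},
\end{equation}
and consists of the two equations
\begin{gather}
 T^i_{jk}=g_{jk}T^i-\frac{\delta^i_jT_k+\delta^i_kT_j}{n+1},\label{e:A}\\
 \partial_jT_i=\partial_iT_j.\label{e:B}
\end{gather}

\vspace{1ex}
\noindent{\bf Theorem} (Matveev and Trautman \cite{MT}){\bf.} {\em The structures \([g]\)
and \([\varGamma]\) are locally compatible if, and only if, \eqref{e:A} and \eqref{e:B}
hold. When \(H^1(M,\mathbb R)=0\), these equations imply compatibility on the whole of
\(M\).}
\vspace{1ex}

\noindent{\it Proof.} Regard \(u\mapsto D(u)\) as a vector field on a tangent space of
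\(M\). Its divergence is \(\dv D=\partial D^p(u)/\partial u^p=2D^p_{pk}u^k\), so the
definition of \(T^i_{jk}\) reads
\begin{equation}\label{e:div}
 T(u)=D(u)-\frac{\dv D}{n+1}\,u .
\end{equation}

\emph{Necessity.} Let \eqref{e:ray} hold on an open set, with \(v_i=\partial_i\varphi\).
Solving the \(i\)-th component of \eqref{e:ray} for \(\lambda\), where \(u^i\neq0\), shows
that \(\lambda\) is smooth and homogeneous of degree one in \(u\neq0\). By Euler's identity,
\(\dv(\lambda u)=(n+1)\lambda\), and so \(\dv D=2g(v,u)+(n+1)\lambda\). Thus \(\lambda\)
cancels from \eqref{e:div}:
\[
 T(u)=g(u,u)\,v-\frac{2g(v,u)}{n+1}\,u,
 \qquad\text{that is,}\qquad
 T^i_{jk}=g_{jk}v^i-\frac{\delta^i_jv_k+\delta^i_kv_j}{n+1}.
\]
Contraction with \(g^{jk}\) gives \(T^i=v^i\), because
\(n-\frac2{n+1}=\frac{(n+2)(n-1)}{n+1}\). The last display is therefore \eqref{e:A}, and
\(T_i=\partial_i\varphi\) gives \eqref{e:B}.

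\emph{Sufficiency.} By \eqref{e:B} the form \(T_i\,\rd x^i\) is closed. Hence \(v=(T^i)\) is
the gradient of a function \(\varphi\) near any given point, and on all of \(M\) if
\(H^1(M,\mathbb R)=0\). By \eqref{e:A}, \(T(u)-g(u,u)v\) is a multiple of \(u\); by
\eqref{e:div}, so is \(D(u)-T(u)\). Adding the two gives \eqref{e:ray}.\hfill\(\Box\)

\vspace{1ex}
The proof also finds the metrics: \(e^{2\varphi}g\) has the geodesics of \(\varGamma\)
exactly when \eqref{e:A} holds and \(\rd\varphi=T_i\,\rd x^i\). In particular, on a
connected manifold such a metric is unique up to a constant factor.

\section{An application to the EPS condition}

The proof of the theorem is now complete. The same use of Euler's identity gives the
physical meaning of its algebraic condition:
\emph{if \(g\) is indefinite, then \eqref{e:A} is equivalent to the EPS condition.}
This is a form of the theorem of Matveev and Scholz \cite{MS}, stated there for
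\(n\geqslant3\). The argument below follows theirs as far as \eqref{e:cyc}, and covers
\(n=2\) as well.

The algebra in the proof above takes place at one point and does not require \(v\) to be a
gradient. It shows that \eqref{e:A} holds at a point if, and only if, \eqref{e:ray} holds
there for some vector \(v\). The EPS condition says that \(D(u)\) is a multiple of \(u\)
whenever \(u\) is null, and this clearly follows from \eqref{e:ray}.

Conversely, the EPS condition makes the cubic forms \(D^i(u)u^j-D^j(u)u^i\) vanish on the
light cone, and then they are divisible by \(g(u,u)\). Indeed, in a suitable basis
\(g(u,u)=(u^1)^2-r\), where \(r\) is a quadratic form in \(u^2,\dots,u^n\) that is positive
on a non-empty open set. The remainder of the division is \(au^1+b\), with \(a\) and \(b\)
polynomials in \(u^2,\dots,u^n\). On that open set it vanishes for \(u^1=\pm\sqrt r\), so
\(a=b=0\). Thus
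\[
 D^i(u)u^j-D^j(u)u^i=g(u,u)\,\omega^{ij},
\]
where \(\omega^{ij}=-\omega^{ji}\) is linear in \(u\). Multiplying by \(u^k\) and summing
cyclically, one obtains
\begin{equation}\label{e:cyc}
 \omega^{ij}u^k+\omega^{jk}u^i+\omega^{ki}u^j=0 .
\end{equation}
Define a vector \(v\), independent of \(u\), by
\((n-1)v^i=\partial\omega^{ik}/\partial u^k\). Applying \(\partial/\partial u^k\) to
\eqref{e:cyc} gives
\[
 (n+1)\omega^{ij}+2\omega^{ji}+(n-1)(v^ju^i-v^iu^j)=0,
\]
that is, \(\omega^{ij}=v^iu^j-v^ju^i\). Hence \(D(u)-g(u,u)v\) is a multiple of \(u\), which
is \eqref{e:ray}.

\section{Concluding remarks}

The proof in \cite{MT} is already brief, and a reader who takes the theorems of Weyl and
Thomas for granted will find the two arguments of similar length. The saving is that the one
given here is complete at that length. Beyond the existence of geodesics, it uses only the
product rule, Euler's identity and the Poincar\'e lemma. The criterion contains two numerical
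constants, those in \eqref{e:T}, and the proof makes one computation for each: a divergence
for the first and a contraction for the second.

That the linearity of \(\lambda\) plays no part can be seen in the setting of Douglas
\cite{Douglas}, where it fails. Consider a system \(\ddot x+\varGamma(x,\dot x)=0\) in which
\(\varGamma\) is smooth for \(\dot x\neq0\) and homogeneous of degree two in \(\dot x\), but
not necessarily quadratic. Put \(D(u)=\digamma_g(u)-\varGamma(x,u)\) and take \eqref{e:div}
as the definition of \(T(u)\). The proofs of necessity and sufficiency apply unchanged. They
show that the paths of the system are, locally, the unparameterised geodesics of a metric
conformal to \(g\) if, and only if, \(T(u)\) is quadratic in \(u\) and its coefficients
satisfy \eqref{e:A} and \eqref{e:B}.

\end{document}
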